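\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\UN}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ri}{ri}

\title{\bf On Bell's inequalities and three types of quantum common causes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Examples show that quantum correlations violating Bell's inequalities can have a noncommuting joint common cause. I prove that in a quantum field theory with a mass gap they always do. Every finite set of spacelike correlations, in every state of the vacuum sector, has such a cause in a bounded part of any prescribed backward light cone. This answers a question of Hofer-Szabó and Vecsernyés for massive theories, and the mass gap cannot be omitted. If the cause must commute with its effects, then even a single vacuum correlation of the free massive field can lack a cause in the common past. This settles in the negative a problem posed by Rédei in 1997. Finally, if the cause need not commute but must obey the law of total probability, its existence is decided, boundary cases apart, by separability inequalities, which are in general stronger than Bell's.
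\end{abstract}

\section{Introduction}

Building on the correlation polytopes of Pitowsky (1989), Hofer-Szabó (2020) has distinguished three meanings of a violation of Bell's inequalities. For classical probabilities the violation excludes a representation by events. For classical conditional probabilities it excludes a common cause. For quantum probabilities it excludes neither, if common causes need not commute with their effects.

The last claim, however, only removes an obstacle. It does not say when a common cause exists. If the location of the cause is ignored, existence is cheap, since any product basis will do (Cavalcanti and Lal, 2014). Much less is known if the cause must lie in the past of its effects. Rédei (1997) asked whether each spacelike correlation of algebraic quantum field theory has a commuting common cause in the \textit{intersection} of the two pasts. Rédei and Summers (2002, 2005) found one in the \textit{union} and left the original problem open. In lattice theories with finite dimensional local algebras, Hofer-Szabó and Vecsernyés (2012a, 2013a) showed that the union need not contain a commuting cause, but does contain a noncommuting one. They also found, for particular events and states of the Ising model, a joint cause in the intersection for correlations violating the Clauser--Horne inequality (2012b, 2013b). Whether an arbitrary set of correlations has a suitably localized joint cause is a question they raise in (2013a).

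Let us make these questions precise. To each bounded open region $V$ of Minkowski space let a von Neumann algebra $\cN(V)$ on a separable Hilbert space $\cH$ be assigned. I call the theory \textit{massive} if:
\begin{itemize}
\item[(A1)] $\cN(V)$ increases with $V$, algebras of spacelike separated regions commute, and algebras of double cones are type III factors;
\item[(A2)] time translations are implemented by a unitary group $e^{iHt}$, and the kernel of $H$ is spanned by a unit vector $\Omega$ which is cyclic for $\bigcup_V\cN(V)$;
\item[(A3)] the spectrum of $H$ lies in $\{0\}\cup[m,\infty)$ for some $m>0$.
\end{itemize}
Write $I_\pm(x)$ for the open light cones at $x$. Let $V_A,V_B$ be spacelike separated double cones with upper tips $x_A,x_B$. Their \textit{common past} is $I_-(x_A)\cap I_-(x_B)$. Their \textit{strong past} is the smaller region $\bigcap_{x\in V_A\cup V_B}I_-(x)$, which still contains a backward light cone. A set of operators is \textit{localized} in a region if it lies in $\cN(V)$ for some bounded $V$ in that region.

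Take projections $A_1,\dots,A_n$ in a local algebra and a set $S$ of index pairs. List the projections $A_i$ and $A_i\wedge A_j$, $(i,j)\in S$, as $X_1,X_2,\dots$ A state $\phi$ has the \textit{correlation vector}
\[
\vec p\,(\phi)=(\phi(X_l))_l=(p_1,\dots,p_n;\dots,p_{ij},\dots).
\]
A vector with $p_{ij}=p_ip_j$ for all $(i,j)\in S$ is an \textit{independence vector}. The independence vectors with entries in $[0,1]$ have as their convex hull the classical polytope $c(n,S)$, whose facets are Bell's inequalities. I call the events \textit{bipartite} if $A_i\in\cN(V_A)$ for $i\le n_0$, $A_j\in\cN(V_B)$ for $j>n_0$, and $S=\{(i,j):i\le n_0<j\}$.

For a density operator $\rho$ and a partition $\{C_k\}$ of the unit into projections, put
\[
c_k=\Tr(\rho C_k),\qquad \rho_k=C_k\rho\,C_k/c_k,\qquad \vec p^{\,k}=\vec p\,(\rho_k),
\]
omitting cells with $c_k=0$. The partition is a \textit{joint common cause} if every $\vec p^{\,k}$ is an independence vector. For a single pair of events the word ``joint'' is dropped. There are three types of such causes, according to what else is demanded:
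\begin{enumerate}
\item Nothing else is demanded. Following custom, I speak of \textit{noncommuting} causes.
\item The cause is \textit{commuting}: every $C_k$ commutes with every $A_i$.
\item The cause obeys the \textit{law of total probability}, $\vec p\,(\rho)=\sum_kc_k\vec p^{\,k}$.
\end{enumerate}

My aim is to find out, for each type, whether localized causes exist and what Bell's inequalities have to do with it. The main result (Theorems 1 and 2) is that causes of the first type always exist in the strong past, and that their statistics can be prescribed exactly. Causes of the second type can fail to exist in the common past even for one vacuum correlation (Theorem 3). Causes of the third type are governed by separability (Theorems 4 and 5).

Sections 2 and 3 treat the first two types, and Section 4 relates them. Section 5 treats the third type. Section 6 applies the results to the EPR-Bohm scenario, and Section 7 concludes.

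Throughout, $O_L(x)$ is the upright double cone with upper tip $x$ and base radius $L$. Every bounded subset of $I_-(x)$ lies in some $O_L(x)$. The maximum norm of a correlation vector is written $|\cdot|$, and $\ri$ denotes the relative interior of a convex set.

Lemma 1 below is due to Sadowski and Woronowicz (1971). Theorem 1 is akin to the results of Bourin (2003) and of Müller and Tomilov (2019) on prescribing pinchings and diagonals of operators, where the partitions are infinite and not localized. Lemma 5 borrows the familiar device of treating measurement choices as events.

\section{Case 1: Bell's inequalities and noncommuting common causes}

Fix a massive theory and events $A_1,\dots,A_n$, not necessarily bipartite. Which weights $c_k$ and vectors $\vec p^{\,k}$ can be produced by a partition localized in a given backward light cone?

Each $\vec p^{\,k}$ must belong to the compact convex set
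\[
w=\{\vec p\,(\phi):\phi\text{ is a state on }B(\cH)\}.
\]
For cells of small weight there is almost no other constraint. Let $E$ be the linear span of $w-w$.

\begin{thm}
Let $\delta>0$. Let $\vec q^{\,1},\dots,\vec q^{\,K}$ satisfy $\vec q^{\,k}+\vec y\in\ri w$ for all $\vec y\in E$ with $|\vec y\,|\le\delta$. Let $0<c_k<\delta^2/27$ and $\sum_kc_k=1$. Then for every density operator $\rho$ and every point $x$ there is a partition $\{C_k\}_{k=1}^K$, localized in a double cone in $I_-(x)$, such that
\[
\Tr(\rho C_k)=c_k,\qquad \vec p\,(\rho_k)=\vec q^{\,k}\qquad(k=1,\dots,K).
\]
\end{thm}

Two lemmas are needed. The first is the only step in the proof that uses the mass gap.

\begin{lem}
The operators localized in $I_-(x)$ form a weakly dense $*$-subalgebra of $B(\cH)$. The same holds for $I_+(x)$.
\end{lem}

\begin{proof}
By the theorem of F. and M. Riesz, a finite complex measure on $\mathbb R$ is zero if it vanishes on an interval and its Fourier transform vanishes on a half-line.

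Let $X$ commute with all operators localized in the cone. Let $Y$ be any local operator and put $Y_t=e^{iHt}Ye^{-iHt}$. Then
\[
\langle\Omega,[X,Y_t]\Omega\rangle=\langle X^*\Omega,e^{iHt}Y\Omega\rangle-\langle Y^*\Omega,e^{-iHt}X\Omega\rangle
\]
vanishes on a half-line. The two vacuum contributions cancel, so this is the Fourier transform of a measure vanishing on $(-m,m)$. The measure is therefore zero. Its mass on $[m,\infty)$ is $\langle X^*\Omega,(\UN-|\Omega\rangle\langle\Omega|)Y\Omega\rangle$, so cyclicity gives $X^*\Omega=z\Omega$ for a number $z$.

For any vector $\xi$, the function $\langle\xi,(X^*-z)e^{iHt}Y\Omega\rangle$ now vanishes on a half-line, since there $Y_t$ commutes with $X^*$. Its measure is supported in $[0,\infty)$, so it vanishes also at $t=0$. Hence $X^*=z\UN$, and the bicommutant theorem applies.
\end{proof}

Density gives approximations only, whereas screening-off is a set of equations. The second lemma turns approximate solutions into exact localized ones.

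\begin{lem}
Let $T$ be a strongly continuous map from the partitions of size $K$ to a finite dimensional real affine space, and let $\Theta$ be a compact convex neighbourhood of a point $\theta_0$ of that space. Let $\{D_k\}$ be a partition, let $G$ be a continuous map from $\Theta$ to a finite dimensional space of bounded self-adjoint operators, and put $C_k(\theta)=e^{-iG(\theta)}D_ke^{iG(\theta)}$. Suppose that
\begin{equation}\label{inward}
\theta_0+\theta-T(C(\theta))\in\operatorname{int}\Theta\qquad\text{for all }\theta\in\Theta.
\end{equation}
Then for every $x$ some algebra $\cN(O_L(x))$ contains a partition $C$ with $T(C)=\theta_0$.
\end{lem}

\begin{proof}
Write $G(\theta)=\sum_\nu g_\nu(\theta)G_\nu$ in a basis, and put $D=\sum_kkD_k$. By Lemma 1 and Kaplansky's density theorem, there are bounded sequences of self-adjoint operators $G_\nu^{(r)},D^{(r)}\in\cN(O_{L_r}(x))$ converging strongly to $G_\nu,D$. Cut the real line at $\frac32,\frac52,\dots,K-\frac12$, and let $D_k^{(r)}$ be the corresponding spectral projections of $D^{(r)}$. The cuts avoid the spectrum of $D$, so $D_k^{(r)}\to D_k$ strongly.

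Substituting these operators into the formula for $C(\theta)$ gives partitions $C^{(r)}(\theta)$ in $\cN(O_{L_r}(x))$, continuous in $\theta$. Whenever $\theta_r\to\theta$, we have $C^{(r)}(\theta_r)\to C(\theta)$ strongly. By compactness, $T(C^{(r)}(\theta))\to T(C(\theta))$ uniformly on $\Theta$. So for large $r$ the continuous map
\[
\theta\mapsto\theta_0+\theta-T(C^{(r)}(\theta))
\]
takes $\Theta$ into itself. By Brouwer's theorem it has a fixed point, and there $T(C^{(r)}(\theta))=\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The idea is to construct a partition with the desired statistics in an auxiliary state, and to carry it over to $\rho$ by a reflection. The reflection hardly changes the conditional states of cells of small weight.

\textit{The parameters.} Consider the affine space of all $\theta=(\gamma_k,\vec y^{\,k})_k$ with $\sum_k\gamma_k=1$ and $\vec y^{\,k}\in E$. Define a map into it by
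\[
T(C)=\Big(\Tr(\rho C_k),\ \big(\Tr(\rho\,C_k(X_l-q^k_l)C_k)\big)_l\Big)_k .
\]
We have to solve $T(C)=\theta_0:=(c_k,0)_k$. Let $\Theta$ be given by $|\gamma_k-c_k|\le c_k/2$ and $|\vec y^{\,k}|\le\delta c_k/2$. On $\Theta$ the vectors
\[
\vec v^{\,k}=\vec q^{\,k}+\vec y^{\,k}/\gamma_k
\]
range over a compact subset of $\ri w$.

The correlation vectors of vector states have a convex hull which is dense in $w$, and which therefore contains $\ri w$. Our compact set can be covered by finitely many simplices with vertices in $\ri w$. So it lies in the polytope spanned by the correlation vectors $\vec p\,(\zeta_h)$ of finitely many unit vectors $\zeta_h$. A triangulation of this polytope gives continuous functions $t_h\ge0$ on it with
\[
\sum_ht_h(\vec v)=1,\qquad\sum_ht_h(\vec v)\,\vec p\,(\zeta_h)=\vec v .
\]

\textit{The auxiliary vectors.} The algebra of a double cone spacelike to the events is of type III. It therefore contains isometries $J_1,J_2,\dots$ with orthogonal ranges and $\sum_\nu J_\nu J_\nu^*=\UN$. They commute with all $X_l$. Choose a density operator $\rho'=\sum_\mu\lambda_\mu|\psi_\mu\rangle\langle\psi_\mu|$ of finite rank, with orthonormal $\psi_\mu$ in $J_1\cH\oplus\dots\oplus J_N\cH$ for some $N$, such that
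\begin{equation}\label{close}
\|\rho-\rho'\|_1<\frac{c_k}{2}\min\{1,\ \delta-\sqrt{27c_k}\}\qquad\text{for all }k.
\end{equation}
Choose distinct indices $\nu(k,\mu,h)>N$ and put
\[
\eta_{k\mu}=\sum_h\sqrt{t_h(\vec v^{\,k})}\;J_{\nu(k,\mu,h)}\zeta_h,\qquad
\eta_\mu=\sum_k\sqrt{\gamma_k}\;\eta_{k\mu}.
\]
The vectors $\eta_{k\mu}$ and $\psi_\mu$ together are orthonormal, and $\langle\eta_{k\mu},X_l\eta_{k\mu}\rangle=v^k_l$. For $k\ge2$ let $D_k$ project onto $\bigoplus_{\mu,h}J_{\nu(k,\mu,h)}\cH$, and let $D_1=\UN-\sum_{k\ge2}D_k$. This partition does not depend on $\theta$, and $D_k\eta_\mu=\sqrt{\gamma_k}\,\eta_{k\mu}$.

\textit{The reflection.} The projection
\[
Q(\theta)=\frac12\sum_\mu|\psi_\mu-\eta_\mu\rangle\langle\psi_\mu-\eta_\mu|
\]
is continuous in $\theta$ and is supported in a fixed finite dimensional subspace. The self-adjoint unitary $U=e^{i\pi Q}=\UN-2Q$ exchanges $\psi_\mu$ and $\eta_\mu$. For $C_k(\theta)=UD_kU$ we get
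\[
C_k(\theta)\psi_\mu=\sqrt{\gamma_k}\;U\eta_{k\mu},\qquad
U\eta_{k\mu}=\eta_{k\mu}+\sqrt{\gamma_k}\,(\psi_\mu-\eta_\mu).
\]
Thus $\Tr(\rho'C_k(\theta))=\gamma_k$. Moreover, $\|U\eta_{k\mu}-\eta_{k\mu}\|=\sqrt{2\gamma_k}$ and $\|X_l-\frac12\|\le\frac12$, so
\[
\big|\langle U\eta_{k\mu},X_lU\eta_{k\mu}\rangle-v_l^k\big|\le\sqrt{2\gamma_k}.
\]
If $T(C(\theta))$ is computed with $\rho'$ in place of $\rho$, it therefore reproduces $\gamma_k$ exactly, and $\vec y^{\,k}$ with an error of at most
\[
\gamma_k\sqrt{2\gamma_k}\le\frac{c_k}{2}\sqrt{27c_k}.
\]
Returning to $\rho$ changes each coordinate by at most $\|\rho-\rho'\|_1$. By (\ref{close}) the total errors are strictly less than $c_k/2$ and $\delta c_k/2$, respectively. This is condition (\ref{inward}), and Lemma 2 finishes the proof.
\end{proof}

To obtain a joint common cause we need independence vectors in $\ri w$. Suppose from now on that the events are bipartite. Let $w_A$ and $w_B$ be the sets of vectors $(\phi(A_i))_{i\le n_0}$ and $(\phi(A_j))_{j>n_0}$, with $\phi$ ranging over all states. Put
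\[
\vec a*\vec b=(\vec a,\vec b;\dots,a_ib_j,\dots),\qquad
s=\operatorname{conv}\{\vec a*\vec b:\vec a\in w_A,\ \vec b\in w_B\}.
\]

\begin{lem}
If $\vec a\in\ri w_A$ and $\vec b\in\ri w_B$, then $\vec a*\vec b\in\ri s\subset\ri w$.
\end{lem}

\begin{proof}
Since $\cN(V_A)$ is a factor, nonzero elements of $\cN(V_A)$ and $\cN(V_B)$ have a nonzero product. For commuting algebras with this property, any two states extend to a product state (Roos, 1970). Hence $s\subset w$.

Let $\ell$ be an affine function which is nonnegative on $s$ and zero at $\vec a*\vec b$. The function $\ell(\vec a\,'*\vec b\,')$ is affine in each argument. A nonnegative affine function on a convex set vanishes identically if it vanishes at a relative interior point. Applying this first in $\vec a\,'$, with $\vec b\,'=\vec b$, and then in $\vec b\,'$, shows that $\ell$ vanishes on $s$.

The coefficients of $\ell$ define an element of the algebraic tensor product
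\[
\operatorname{span}\{\UN,A_i:i\le n_0\}\otimes\operatorname{span}\{\UN,A_j:j>n_0\}.
\]
All product states annihilate this element, so it is zero. Hence $\ell$ vanishes on $w$. It follows that $s$ and $w$ have the same affine hull, and that no proper supporting hyperplane of $s$ passes through $\vec a*\vec b$.
\end{proof}

\begin{thm}
For any bipartite events in a massive theory there is a number $K$ with the following property. For every density operator $\rho$ and every point $x$, the events have a joint common cause of size $K$ localized in a double cone in $I_-(x)$. In particular, they have one in the strong past.
\end{thm}

\begin{proof}
Take $\vec a*\vec b$ as in Lemma 3. A single $\delta>0$ satisfies the hypothesis of Theorem 1 for all independence vectors of $w$ sufficiently near it. Choose $K>27/\delta^2$ such vectors, repetitions allowed, and give each the weight $1/K$.
\end{proof}

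For every $A_i\neq0,\UN$ these causes have $0<p_i^k<1$. So they are not of the trivial kind whose cells lie below $A_i$ or $A_i^\perp$. The numbers $p_i^1,\dots,p_i^K$ can also be taken pairwise different, which makes the cause statistically relevant to each of these events.

In short, for the first type of cause the question of existence has the same answer whether or not Bell's inequalities hold. Not even the number of cells has to depend on the state.

\section{Case 2: Bell's inequalities and commuting common causes}

Now consider a single correlated pair $A\in\cN(V_A)$, $B\in\cN(V_B)$. Its correlation vector is always classical. Does it have a commuting common cause localized in the common past? This is Rédei's problem. In the formulation of Rédei and Summers (2005, Definition 3), the Common Cause Principle asserts that the answer is yes for every such pair and every normal state.

The answer is no, even if partitions of any size are admitted. In this section the theory is the free neutral scalar field of mass $m>0$ in four dimensions. The projections of a local algebra carry the strong operator topology, which is separable and completely metrizable. For projections $A_1,A_2\in\cN(V_A)$ and $A_3,A_4\in\cN(V_B)$, put $Z_i=2A_i-\UN$ and
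\[
R=Z_1(Z_3+Z_4)+Z_2(Z_3-Z_4).
\]
Bell's inequality then reads $\phi(R)\le2$, and the quantum maximum is $2\sqrt2$, which exceeds $11/4$.

\begin{thm}
Let $V_A,V_B$ be spacelike separated double cones.
\begin{itemize}
\item[(a)] There is a dense $G_\delta$ set of projections $A\in\cN(V_A)$ with the following property. If the closure of $V_C$ is a compact subset of the common past, then only the scalars in $\cN(V_C)$ commute with $A$. Hence no correlation of $A$, in any state, has a commuting common cause in such a region.
\item[(b)] Suppose that $\Tr(\rho R)>11/4$ for some choice of the four events. Then there are projections $A\in\cN(V_A)$ and $B\in\cN(V_B)$ which are positively correlated in $\rho$ and have no commuting common cause localized in the common past.
\end{itemize}
\end{thm}

Part (a) covers all bounded regions in the strong past. It applies to the vacuum at any separation, since by the Reeh--Schlieder theorem each $A\ne0,\UN$ is correlated in the vacuum with some projection of $\cN(V_B)$. Part (b) also covers regions that reach the boundary of the common past. For any $V_A,V_B$ its hypothesis holds on a nonempty open set of states (see Section 6). For tangent double cones of the free field, the supremum of $\Tr(\rho R)$ over the events is $2\sqrt2$ for every $\rho$ (Summers and Werner, 1988). For such regions, then, the Principle fails in \textit{every} normal state, the vacuum included.

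Recall the construction of the theory. The one-particle space is $\fh=L^2(\mathbb R^3)$, with energy $\omega=(m^2-\nabla^2)^{1/2}$. The Weyl operators $W(f)=e^{i\Phi(f)}$ act irreducibly on Fock space, depend strongly continuously on $f\in\fh$, and satisfy
\[
W(f)W(g)=e^{-i\operatorname{Im}\langle f,g\rangle}W(f+g),\qquad\langle\Omega,W(f)\Omega\rangle=e^{-\|f\|^2/2}.
\]
The algebra $\cN(V)$ is generated by the $W(f)$ with $f\in\fh(V)$. Here $\fh(V)$ is the closure of the set of vectors $\int e^{i\omega t}\omega^{-1/2}F(t,\cdot)\,dt$ with real $F\in C_c^\infty(V)$. For an upright double cone whose base is the ball $\beta$ at time $t$, it is also the closure of the set of vectors
\begin{equation}\label{data}
e^{i\omega t}(\omega^{-1/2}F_1+i\omega^{1/2}F_2),\qquad F_1,F_2\in C_c^\infty(\beta)\text{ real}.
\end{equation}
I use the split property (Buchholz, 1974): if the closure of a double cone $O$ lies in a double cone $\tilde O$, then there is a type I factor between $\cN(O)$ and $\cN(\tilde O)$.

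The first step is to find events in one wing which are almost independent of everything in a given part of the other wing's past. They play the role of non-conspiratorial measurement choices.

\begin{lem}
Let $V$ be a double cone spacelike to $V_B$, let $O=O_L(x_B)$, and let $0<\alpha<1$. There are projections $a_r\in\cN(V)$ such that, for all $\xi,\eta\in\cH$,
\begin{equation}\label{nocons}
\lim_{r\to\infty}\ \sup_{C\in\cN(O),\,\|C\|\le1}\big|\langle\xi,(a_rCa_r-\alpha C)\eta\rangle\big|=0.
\end{equation}
\end{lem}

\begin{proof}
We send a wave packet into $V$ along a light ray that misses $O$. Place the origin in $V$ and write $x_B=(t_B,\mathbf x_B)$. Since $V$ is open and disjoint from $I_-(x_B)$, we have $d:=\|\mathbf x_B\|-t_B>0$. Enlarging $L$, we may assume that $\tau:=L-t_B>0$. The base of $O$ lies at time $-\tau$. For the unit vector $\mathbf n$ pointing away from $\mathbf x_B$ we have $\|\tau\mathbf n-\mathbf x_B\|=L+d$.

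Take a ball $\beta$ about $\mathbf 0$, of radius less than $d/2$, whose double cone at time $0$ lies in $V$. The double cone $V^-$ over $\beta+\tau\mathbf n$ at time $-\tau$ is then spacelike to the double cone $\tilde O$ concentric with $O$ and of radius $L+d/2$.

Let $\kappa\in C_c^\infty(\beta)$ have norm one, and put $\kappa_r(\mathbf x)=\kappa(\mathbf x)e^{-ir\mathbf n\cdot\mathbf x}$. For each fixed momentum $\mathbf k$ we have $\omega(\mathbf k-r\mathbf n)-r\to-\mathbf n\cdot\mathbf k$. The ratio $\omega(\mathbf k-r\mathbf n)/r$ and its inverse are $O(1+\|\mathbf k\|)$, uniformly in $r\ge1$. Dominated convergence in momentum space gives the norm limits
\[
(\omega/r)^{\pm1/2}\kappa_r-\kappa_r\to0,\qquad
e^{i\omega\tau}\kappa_r-e^{ir\tau}\kappa(\mathbf x-\tau\mathbf n)e^{-ir\mathbf n\cdot\mathbf x}\to0 .
\]
Since $\omega$ commutes with complex conjugation, the vectors
\[
f_r=(\omega/r)^{-1/2}\operatorname{Re}\kappa_r+i(\omega/r)^{1/2}\operatorname{Im}\kappa_r
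\]
satisfy $f_r-\kappa_r\to0$. They belong to $\fh(V)$ by (\ref{data}). Apply the same construction to the translated packet, and then apply $e^{-i\omega\tau}$. This gives $g_r\in\fh(V^-)$ with $g_r-\kappa_r\to0$.

As $\kappa_r\to0$ weakly, the Weyl relations show that $W(tf_r)$ and $W(tg_r)$ tend weakly to $e^{-t^2/2}\UN$, and that their difference tends strongly to zero. (It suffices to check this on the total set of vectors $W(h)\Omega$.) So in every vector state the distributions of $\Phi(f_r)$ and $\Phi(g_r)$ tend to the standard Gaussian measure.

Let $\chi$ be the indicator of a half-line of Gaussian measure $\alpha$, and put
\[
a_r=\chi(\Phi(f_r))\in\cN(V),\qquad\tilde a_r=\chi(\Phi(g_r))\in\cN(V^-).
\]
Then $\tilde a_r\to\alpha\UN$ weakly. Also $a_r-\tilde a_r\to0$ strongly. Indeed, with a Schwartz function $\chi_0$ in place of $\chi$ this follows by Fourier integration. On a unit vector, the norm of the error made by either replacement tends to the Gaussian $L^2$-norm of $\chi-\chi_0$, which can be made arbitrarily small.

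It remains to prove (\ref{nocons}) for $\tilde a_r$. By the split property, $\cH=\cH_1\otimes\cH_2$, with $\cN(O)$ acting on the first factor and $\cN(V^-)$ on the second. Thus $\tilde a_rC\tilde a_r-\alpha C=C\otimes(\tilde a_r-\alpha)$. Between product vectors this tends to zero uniformly in $\|C\|\le1$. Linearity and density give the general case.
\end{proof}

Such a choice can be hidden inside a single event. An operator commuting with ``$A$ if not $a_r$, and $P$ if $a_r$'' must then nearly commute with $P$, however unlikely $a_r$ is.

\begin{lem}
There is a dense $G_\delta$ set $\cG_A$ of projections in $\cN(V_A)$ such that any operator localized in $I_-(x_B)$ which commutes with one $A\in\cG_A$ commutes with all of $\cN(V_A)$. Exchanging the wings gives a corresponding set $\cG_B$.
\end{lem}

\begin{proof}
Exhaust $V_A$ by smaller concentric double cones $V^1\subset V^2\subset\cdots$. Their algebras generate $\cN(V_A)$. As in the proof of Lemma 2, their projections are dense among those of $\cN(V_A)$. Choose a countable dense set $\mathcal P$ of such projections and a countable dense set $\mathcal D\subset\cH$.

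Fix $P\in\mathcal P$, $\xi,\eta\in\mathcal D$ and positive integers $L,N$. Let $\mathcal F$ be the set of projections $A\in\cN(V_A)$ for which some $C\in\cN(O_L(x_B))$ satisfies
\begin{equation}\label{witness}
\|C\|\le1,\qquad[C,A]=0,\qquad|\langle\xi,[C,P]\eta\rangle|\ge1/N.
\end{equation}
The set $\mathcal F$ is closed. For if projections in $\mathcal F$ converge strongly, a subsequence of the corresponding operators $C$ converges weakly, and (\ref{witness}) passes to the limit.

Suppose that $\mathcal F$ has an interior point $A$. We may take $A\in\mathcal P$, so that $A,P\in\cN(V^\nu)$ for some $\nu$. Apply Lemma 4 to a double cone $V\subset V_A$ spacelike to $V^\nu$. Then $a_r$ commutes with $A$ and $P$, and
\[
A^{(r)}=A(\UN-a_r)+Pa_r
\]
is a projection in $\cN(V_A)$. By (\ref{nocons}) with $C=\UN$, we have $\limsup_r\|(A^{(r)}-A)\zeta\|\le\sqrt\alpha\,\|\zeta\|$ for every $\zeta$. So if $\alpha$ is small enough, $A^{(r)}\in\mathcal F$ for all large $r$. Let $C^{(r)}$ be the corresponding operators in (\ref{witness}).

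Since $a_rA^{(r)}=A^{(r)}a_r=Pa_r$, we have
\[
[a_rC^{(r)}a_r,P]=a_r[C^{(r)},A^{(r)}]a_r=0.
\]
Now (\ref{nocons}) gives $\alpha\langle\xi,[C^{(r)},P]\eta\rangle\to0$, contradicting (\ref{witness}).

Thus each of the countably many sets $\mathcal F$ is closed and nowhere dense. By Baire's theorem the complement $\cG_A$ of their union is a dense $G_\delta$. An operator as in the statement commutes with every $P\in\mathcal P$, and hence with $\cN(V_A)$.
\end{proof}

The last ingredient says that a large violation of Bell's inequality forces a particular pair to be correlated.

\begin{lem}
If a state $\phi$ has $\phi(R)\ge11/4$, then $\phi(A_1A_3)>\phi(A_1)\phi(A_3)$.
\end{lem}

\begin{proof}
Put $u=\operatorname{Re}\phi(Z_3Z_4)$. By the Cauchy--Schwarz inequality,
\begin{align*}
\phi(R)-\tfrac12\phi(Z_1Z_3)&=\phi\big(Z_1(\tfrac12Z_3+Z_4)\big)+\phi\big(Z_2(Z_3-Z_4)\big)\\
&\le\sqrt{\tfrac54+u}+\sqrt2\,\sqrt{1-u}\ \le\ \tfrac32\sqrt3 .
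\end{align*}
Hence $\phi(Z_1Z_3)\ge\frac{11}2-3\sqrt3>0.3$.

Next, $R^2=4(\UN+Y)$ with $Y=-\frac14[Z_1,Z_2][Z_3,Z_4]$ (Landau, 1987). So $\phi(Y)\ge\frac14\phi(R)^2-1\ge57/64$. For $i=1,3$, the self-adjoint contraction $Y$ anticommutes with $Z_i$. Therefore $(Z_i\cos t+Y\sin t)^2\le\UN$ for all $t$, which gives $\phi(Z_i)^2+\phi(Y)^2\le1$. It follows that
\[
\phi(Z_1)\phi(Z_3)\le1-(57/64)^2<0.21 .
\]
So $Z_1$ and $Z_3$, and with them $A_1$ and $A_3$, are positively correlated.
\end{proof}

\begin{proof}[Proof of Theorem 3]
(a) Let $A\in\cG_A$, and let $C\in\cN(V_C)$ commute with $A$. By Lemma 5, $C$ commutes with $\cN(V_A)$. By compactness, $V_C\subset O:=O_L(z)$ for some $L$ and some $z\in I_-(x_A)$. Let a prime denote the complement with respect to $\operatorname{Im}\langle\cdot,\cdot\rangle$. Then $C$ commutes with $W(f)$ for all $f\in\fh(V_A)+\fh(O)'$. By irreducibility it suffices to show that this real subspace is dense, that is, that $\fh(V_A)'\cap\fh(O)=\{0\}$.

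To $g\in\fh$ associate the distributional solution $u(t,\cdot)=\operatorname{Im}(\omega^{-1/2}e^{-i\omega t}g)$ of the Klein--Gordon equation. By definition, $g\in\fh(V)'$ exactly when $u$ vanishes on $V$. If $g\in\fh(O)$, then by (\ref{data}) the Cauchy data of $u$ are supported in the closed base of $O$. The solution is obtained by convolving these data with the Pauli--Jordan function and its time derivative, both of which are real analytic inside the light cone. So $u$ is real analytic on $I_+(z)$.

If also $g\in\fh(V_A)'$, then $u$ vanishes on the nonempty open set $V_A\cap I_+(z)$, and hence on all of $I_+(z)$. So $W(g)$ commutes with everything localized in $I_+(z)$. By Lemma 1 it is a scalar, and $g=0$.

(b) By density we can arrange that $A_1\in\cG_A$ and $A_3\in\cG_B$ while keeping $\Tr(\rho R)>11/4$. By Lemma 6, the events $A=A_1$ and $B=A_3$ are positively correlated. Suppose that $\{C_k\}$ is a commuting common cause of this one pair, localized in the common past. By Lemma 5 each $C_k$ commutes with both local algebras, and hence with $R$. Therefore
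\[
\Tr(\rho R)=\sum_kc_k\Tr(\rho_kR).
\]
But $A$ and $B$ are independent in each $\rho_k$, so $\Tr(\rho_kR)<11/4$ by Lemma 6. This is a contradiction.
\end{proof}

Bell's inequalities are usually held to bear only on joint common causes, since they involve several pairs of events (Rédei and Summers, 2005, Section 4). Localization changes this. For generic events in the free field, a large violation excludes even a separate commuting cause of one pair.

\section{Relating Case 1 and Case 2}

How much must be given up in order to pass from the negative result to the positive one? I show that for a single correlation in a vector state it is enough to give up commutativity. All of Reichenbach's (1956) probabilistic conditions can be kept. I then show that without a mass gap giving up commutativity may not help at all.

\begin{thm}
In a massive theory, let $A\in\cN(V_A)$ and $B\in\cN(V_B)$ be positively correlated in a vector state $\psi$ which gives nonzero probability to each of $AB$, $AB^\perp$, $A^\perp B$, $A^\perp B^\perp$. Then for every $x$ there is a common cause $\{C,C^\perp\}$ localized in $I_-(x)$ which obeys the law of total probability, and such that both $A$ and $B$ are more probable given $C$ than given $C^\perp$.
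\end{thm}

\begin{proof}
Denote the four products by $E_\varepsilon$. Let $a,b$ be the probabilities of $A,B$, and let $\gamma>0$ be their covariance. For $0<u\le1$ put $t=\gamma/(ua(1-a))$. Mix, with weights $a$ and $1-a$, the two product distributions whose marginals are
\[
\big(a+(1-a)u,\ b+(1-a)t\big)\qquad\text{and}\qquad(a-au,\ b-at).
\]
The mixture has marginals $a,b$ and covariance $\gamma$, so it is the given distribution. For $u=1$ the two marginals of $B$ are $p(B|A)$ and $p(B|A^\perp)$, which lie in $(0,1)$. For $u$ slightly below $1$, all four marginals therefore lie in $(0,1)$. This gives a decomposition
\[
\|E_\varepsilon\psi\|^2=m_\varepsilon+m'_\varepsilon,\qquad m_\varepsilon,m'_\varepsilon>0,
\]
with the required probabilistic properties. It remains to solve
\[
T(C):=\big(\|E_\varepsilon C\psi\|^2,\ \|E_\varepsilon C^\perp\psi\|^2\big)_\varepsilon=\theta_0:=(m_\varepsilon,m'_\varepsilon)_\varepsilon
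\]
by a localized $C$. The map $T$ takes values in the hyperplane of $\mathbb R^8$ where the coordinates sum to one.

Each $E_\varepsilon\cH$ is infinite dimensional, so there are rank one projections $D_\varepsilon\le E_\varepsilon$ with $\|D_\varepsilon\psi\|^2=m_\varepsilon$. Their sum $D$ is a commuting solution, which need not be localized. For any $\varepsilon,\varepsilon'$, let $e$ and $e'$ be the normalizations of $DE_\varepsilon\psi$ and $D^\perp E_{\varepsilon'}\psi$, and put $G_{\varepsilon\varepsilon'}=i(|e'\rangle\langle e|-|e\rangle\langle e'|)$. Then
\[
\frac{d}{dh}\,e^{-ihG_{\varepsilon\varepsilon'}}De^{ihG_{\varepsilon\varepsilon'}}\Big|_{h=0}=|e\rangle\langle e'|+|e'\rangle\langle e| .
\]
Along this curve the coordinate $\|E_\varepsilon C\psi\|^2$ has derivative $2\sqrt{m_\varepsilon m'_{\varepsilon'}}$ at $h=0$. The coordinate $\|E_{\varepsilon'}C^\perp\psi\|^2$ has the opposite derivative, and the other six have derivative zero.

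These sixteen directions span the tangent space of the hyperplane. So there is a real combination $G(\theta)$ of the $G_{\varepsilon\varepsilon'}$, linear in $\theta-\theta_0$, with
\[
T\big(e^{-iG(\theta)}De^{iG(\theta)}\big)=\theta+o(\|\theta-\theta_0\|).
\]
Condition (\ref{inward}) holds on a small ball about $\theta_0$, and Lemma 2 applies.
\end{proof}

The vacuum of the free massive field is faithful on local algebras. Theorem 4 therefore applies to the very vacuum correlations that Theorem 3 deprives of a commuting cause.

Now consider the free \textit{massless} scalar field in four dimensions, which satisfies (A1) and (A2) with $H\ge0$. Its commutator function is supported on the light cone, so every partition localized in the strong past commutes with $\cN(V_A)$ and $\cN(V_B)$. In the strong past, Cases 1 and 2 thus coincide. Any violation of Bell's inequalities excludes a joint common cause there. If $\Tr(\rho R)>11/4$, Lemma 6 excludes even a common cause of the single pair $(A_1,A_3)$.

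So assumption (A3) cannot be dropped from Theorem 2. Hofer-Szabó and Vecsernyés (2013a) expected that the existence of causes in the strong past could not be decided without reference to the dynamics. This is correct, but a gap in the energy spectrum is all one needs to know.

\section{Case 3: Bell's inequalities and the law of total probability}

Lazarovici (2013) and Cavalcanti and Lal (2014) object that a noncommuting cause explains nothing unless averaging over it returns the original probabilities. Hofer-Szabó and Szalay (2024) reply with two-qubit examples in which it does, leaving localization aside. When does a whole set of correlations have a localized joint cause of this kind?

The answer is given by the set $s$ of Section 2. It consists of the correlation vectors that \textit{separable} states assign to the given events.

\begin{thm}
Consider bipartite events in a massive theory, a density operator $\rho$ and a point $x$. For every joint common cause, localized or not, the average $\sum_kc_k\vec p^{\,k}$ lies in $s$. Conversely, every point of $\ri s$ is the average for some finite joint common cause localized in $I_-(x)$.

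In particular, a joint common cause obeying the law of total probability exists in $I_-(x)$ if $\vec p\,(\rho)\in\ri s$, and exists nowhere if $\vec p\,(\rho)\notin s$.
\end{thm}

\begin{proof}
Each $\vec p^{\,k}$ has the form $\vec a*\vec b$ with $\vec a\in w_A$ and $\vec b\in w_B$, and $s$ is compact and convex. This proves the first claim.

The convex hull of the vectors $\vec a*\vec b$ with $\vec a\in\ri w_A$ and $\vec b\in\ri w_B$ is dense in $s$, so it contains $\ri s$. Write the given point as a finite convex combination of such vectors, with positive weights. By Lemma 3 they lie in $\ri w$, so one $\delta>0$ serves for all of them in Theorem 1. Split each term into equal parts of weight less than $\delta^2/27$, and apply that theorem.
\end{proof}

It follows that in any norm
\[
\inf\Big\|\vec p\,(\rho)-\sum_kc_k\vec p^{\,k}\Big\|=\operatorname{dist}(\vec p\,(\rho),s),
\]
whether the infimum runs over all joint common causes or only over those localized in $I_-(x)$.

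Clearly $s\subset c(n,S)$. Equality holds exactly when $s$ contains all the vertices of $c(n,S)$, that is, when $w_A$ and $w_B$ are full unit cubes. This means that in each wing every assignment of truth values to the events is realized by some state.

Thus Bell's inequalities give the right test for the third type of cause exactly when the events within each wing are independent in this sense. Otherwise they are too weak. Hofer-Szabó (2020, Section 5) sets the detection of entanglement apart from the testing of common causal explanations. For this type of cause the two tasks lead to the same inequalities.

\section{The EPR-Bohm scenario}

Let us see how the three types differ in the standard example. In a massive theory, choose unital copies of the matrix algebra $M_2$ in $\cN(V_A)$ and $\cN(V_B)$. Then $\cH\cong\mathbb C^2\otimes\mathbb C^2\otimes\cH_0$. Let $\Pi$ be the singlet projection. For $0\le v\le1$, let $\rho^v$ be any density operator whose two-spin marginal is the Werner state $v\Pi+(1-v)\UN/4$. Let $A_1,A_2$ (left) and $A_3,A_4$ (right) be the events of spin up along
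\[
\mathbf n_1=(0,1,0),\quad\mathbf n_2=(1,0,0),\quad\mathbf n_3=\tfrac1{\sqrt2}(1,1,0),\quad\mathbf n_4=\tfrac1{\sqrt2}(-1,1,0).
\]
The $2\times2$ matrix $M_{ij}=\mathbf n_i\cdot\mathbf n_j$ ($i=1,2$; $j=3,4$) is orthogonal, and
\[
\Tr(\rho^vZ_i)=\Tr(\rho^vZ_j)=0,\qquad\Tr(\rho^vZ_iZ_j)=-vM_{ij}.
\]
Hence $\Tr(\rho^vR)=-2\sqrt2\,v$, and Bell's inequalities hold exactly for $v\le1/\sqrt2$. Replacing $A_1,A_2$ by their complements reverses the sign of $R$. For $v$ near $1$ this provides the states needed in Theorem 3(b).

A noncommuting joint common cause exists in the strong past for every $v$, by Theorem 2.

Now add the law of total probability. In terms of the expectations of the $Z_i$, both $w_A$ and $w_B$ are unit discs. Since $|\mathbf a^TM\mathbf b|\le1$ for vectors in these discs, a state whose correlation vector lies in $s$ satisfies
\[
\Big|\sum_{i,j}M_{ij}\,\phi(Z_iZ_j)\Big|\le1 .
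\]
This is a known separability inequality (Roy, 2005; Uffink and Seevinck, 2008), and for $\rho^v$ it reads $v\le1/2$. Conversely, $\vec p\,(\rho^{1/2})$ lies in $s$: it is the average over the four product states with $\mathbf a\in\{(\pm1,0),(0,\pm1)\}$ and $\mathbf b=-M^T\mathbf a$. By Lemma 3, $\vec p\,(\rho^0)\in\ri s$. So $\vec p\,(\rho^v)\in\ri s$ for all $v<1/2$, and by Theorem 5 the threshold is exactly $v=1/2$.

Finally, suppose that there is a commuting joint common cause, localized or not. The four events generate $M_2\otimes M_2$, so the cause commutes with $\Pi$. Covariances are bilinear, so it screens off all pairs of spin directions in the plane of the $\mathbf n_i$. Let $a_k$ and $b_k$ be the probabilities, given $C_k$, of up on the left and of down on the right, both along $\mathbf n_1$. Positivity of the conditional state gives
\[
\Tr(\rho^v_k\,\Pi)\le\tfrac12\Big(\sqrt{a_kb_k}+\sqrt{(1-a_k)(1-b_k)}\Big)^2\le\tfrac12 .
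\]
Averaging yields $(1+3v)/4\le1/2$, that is, $v\le1/3$.

The table collects these facts about joint common causes. ``Yes'' means that one exists in the strong past, and ``no'' that none exists anywhere.

\begin{center}\small
\begin{tabular}{c|c|c|c|c}
 & Bell's inequalities & noncommuting & total probability & commuting\\\hline
$1/3<v<1/2$ & hold & yes & yes & no\\
$1/2<v\le1/\sqrt2$ & hold & yes & no & no\\
$1/\sqrt2<v\le1$ & fail & yes & no & no
\end{tabular}
\end{center}

\section{Conclusions}

What do Bell's inequalities for quantum probabilities tell us about causes located in the past of their effects? The answer depends on the type of the cause:
\begin{enumerate}
\item[(i)] About noncommuting causes in a massive theory they tell us nothing, because a joint common cause always exists in the strong past. Without a mass gap their violation can exclude such a cause.
\item[(ii)] About commuting causes they can tell us more than is usually supposed. In the free massive field a large violation leaves even single correlations without a cause in the common past. The Common Cause Principle of Rédei and Summers is therefore false for this theory.
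\item[(iii)] For causes obeying the law of total probability they are necessary but in general not sufficient. In a massive theory the criterion is, boundary cases apart, that a separable state reproduce the correlation vector.
\end{enumerate}

The existence theorems concern states given by density operators in the vacuum representation. They give no bound on the size of the double cone containing the cause, and Theorem 5 leaves the relative boundary of $s$ undecided. Note also that, by Lemma 1, they remain true with forward light cones in place of backward ones. Screening-off, localization and the law of total probability do not, even together, distinguish the past of a correlation from its future.

\section*{References}
\footnotesize
\begin{list}{}{\setlength{\itemindent}{-15pt}\setlength{\leftmargin}{15pt}}

\item J.-C. Bourin, ``Compressions and pinchings,'' \textit{J. Operator Theory}, \textbf{50}, 211--220 (2003).

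\item D. Buchholz, ``Product states for local algebras,'' \textit{Commun. Math. Phys.}, \textbf{36}, 287--304 (1974).

\item E. G. Cavalcanti and R. Lal, ``On modifications of Reichenbach's principle of common cause in light of Bell's theorem,'' \textit{J. Phys. A}, \textbf{47}, 424018 (2014).

\item G. Hofer-Szabó, ``On the three types of Bell's inequalities,'' arXiv:2004.14055 (2020).

\item G. Hofer-Szabó and Sz. Szalay, ``Noncommuting common causes revisited,'' arXiv:2411.05468 (2024).

\item G. Hofer-Szabó and P. Vecsernyés, ``Reichenbach's Common Cause Principle in algebraic quantum field theory with locally finite degrees of freedom,'' \textit{Found. Phys.}, \textbf{42}, 241--255 (2012a).

\item G. Hofer-Szabó and P. Vecsernyés, ``Noncommuting local common causes for correlations violating the Clauser--Horne inequality,'' \textit{J. Math. Phys.}, \textbf{53}, 122301 (2012b).

\item G. Hofer-Szabó and P. Vecsernyés, ``Noncommutative Common Cause Principles in algebraic quantum field theory,'' \textit{J. Math. Phys.}, \textbf{54}, 042301 (2013a); arXiv:1201.4813.

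\item G. Hofer-Szabó and P. Vecsernyés, ``Bell inequality and common causal explanation in algebraic quantum field theory,'' \textit{Stud. Hist. Phil. Mod. Phys.}, \textbf{44}, 404--416 (2013b).

\item L. J. Landau, ``On the violation of Bell's inequality in quantum theory,'' \textit{Phys. Lett. A}, \textbf{120}, 54--56 (1987).

\item D. Lazarovici, ``Why `noncommuting common causes' don't explain anything,'' arXiv:1310.1489 (2013).

\item V. Müller and Yu. Tomilov, ``Diagonals of operators and Blaschke's enigma,'' \textit{Trans. Amer. Math. Soc.}, \textbf{372}, 3565--3595 (2019).

\item I. Pitowsky, \textit{Quantum Probability -- Quantum Logic}, Springer (1989).

\item M. Rédei, ``Reichenbach's Common Cause Principle and quantum field theory,'' \textit{Found. Phys.}, \textbf{27}, 1309--1321 (1997).

\item M. Rédei and S. J. Summers, ``Local primitive causality and the Common Cause Principle in quantum field theory,'' \textit{Found. Phys.}, \textbf{32}, 335--355 (2002).

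\item M. Rédei and S. J. Summers, ``Remarks on causality in relativistic quantum field theory,'' \textit{Int. J. Theor. Phys.}, \textbf{44}, 1029--1039 (2005); arXiv:quant-ph/0302115.

\item H. Reichenbach, \textit{The Direction of Time}, University of California Press (1956).

\item H. Roos, ``Independence of local algebras in quantum field theory,'' \textit{Commun. Math. Phys.}, \textbf{16}, 238--246 (1970).

\item S. M. Roy, ``Multipartite separability inequalities exponentially stronger than local reality inequalities,'' \textit{Phys. Rev. Lett.}, \textbf{94}, 010402 (2005).

\item P. Sadowski and S. L. Woronowicz, ``Total sets in quantum field theory,'' \textit{Rep. Math. Phys.}, \textbf{2}, 113--120 (1971).

\item S. J. Summers and R. Werner, ``Maximal violation of Bell's inequalities for algebras of observables in tangent spacetime regions,'' \textit{Ann. Inst. H. Poincaré Phys. Théor.}, \textbf{49}, 215--243 (1988).

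\item J. Uffink and M. Seevinck, ``Strengthened Bell inequalities for orthogonal spin directions,'' \textit{Phys. Lett. A}, \textbf{372}, 1205--1212 (2008).

\end{list}

\end{document}
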